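\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\ch}{\mathcal H}
\newcommand{\wz}{\widetilde}
\newcommand{\ez}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Planar $W^{1,1}$-extension domains via duality]
{Planar $\boldsymbol{W^{1,1}}$-extension domains via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koskela, Rajala and Zhang that
characterizes bounded simply connected planar $W^{1,1}$-extension domains by a
curve condition in the complement. Duality turns the extension of
$W^{1,1}$-functions from the domain into the extension of Lipschitz functions
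from its complement. The proof also shows that the best homogeneous extension
constant equals one plus the best constant in the curve condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a domain $\Omega\subset\rr^2$, the Sobolev space $W^{1,1}(\Omega)$ consists
of the integrable functions with integrable distributional gradient, and its
norm is $\|u\|_{L^1(\Omega)}+\|\nabla u\|_{L^1(\Omega)}$. An \emph{extension
operator} is a map $E\colon W^{1,1}(\Omega)\to W^{1,1}(\rr^2)$, not necessarily
linear, such that $Eu|_\Omega=u$ and the norm of $Eu$ is at most a fixed
multiple of the norm of $u$. If there is such a map, $\Omega$ is a
\emph{$W^{1,1}$-extension domain}. A scale invariant measure of this property is
the \emph{homogeneous extension constant} $M(\Omega)\in[1,\infty]$. It is the
infimum of those $M$ for which every $u\in W^{1,1}(\Omega)$ has an extension
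$v\in W^{1,1}_{\loc}(\rr^2)$ with
\begin{equation}\label{eq:hom}
 \|\nabla v\|_{L^1(\rr^2)}\le M\|\nabla u\|_{L^1(\Omega)}.
\end{equation}

For bounded simply connected domains and exponents below two, extendability can
be read off from the complement $\Omega^c=\rr^2\setminus\Omega$. The exponents
$1<p<2$ are treated in \cite{KRZp}. Koskela, Miranda and Shanmugalingam
\cite{KMS}, building on the work of Burago and Maz'ya \cite{BM}, proved that
$BV$-functions extend precisely when $\Omega^c$ is quasiconvex. For $W^{1,1}$,
Koskela, Rajala and Zhang \cite{KRZ} found the following \emph{curve condition}:
any two points $x,y\in\Omega^c$ are joined by a curve $\gamma\subset\Omega^c$
with
\begin{equation}\label{eq:curve}
 \ell(\gamma)\le C|x-y|\qquad\text{and}\qquad \ch^1(\gamma\cap\partial\Omega)=0.
\end{equation}
Equivalently, $\int_\gamma 1/\chi_{\rr^2\setminus\partial\Omega}\,ds\le C|x-y|$.
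Let $K(\Omega)\in[1,\infty]$ be the infimum of the constants $C$ for which the
curve condition holds. The purpose of this note is to give a short proof of
their theorem, in the following sharp form.

\begin{thm}\label{thm:main}
A bounded simply connected domain $\Omega\subset\rr^2$ is a $W^{1,1}$-extension
domain if and only if it satisfies the curve condition \eqref{eq:curve} for some
$C<\infty$. Quantitatively,
\begin{equation}\label{eq:sharp}
 M(\Omega)=1+K(\Omega),
\end{equation}
and if \eqref{eq:curve} holds, then there is an extension operator of norm at
most $c\,C^2\max\{1,1/\diam\Omega\}$, where $c$ is an absolute constant.
\end{thm}

As in \cite[Section 6]{KRZ}, it is the homogeneous constant that controls $C$.
The diameter cannot be dropped from the last bound, as the function $u=1$ on a
small disk shows. The identity \eqref{eq:sharp} appears to be new; for the best
$BV$-extension constants of convex domains see \cite[Chapter 9]{M}. A variant of
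the argument also recovers the linearity result \cite[Corollary 1.2]{KRZ}.

\begin{cor}\label{cor:linear}
The extension operator in Theorem~\ref{thm:main} can be chosen to be linear.
\end{cor}

The proof in \cite{KRZ} uses conformal maps, the theory of John domains and an
exterior Gehring--Hayman theorem to triangulate $\Omega^c$ by piecewise
hyperbolic geodesics. It also needs a density theorem for Sobolev functions and,
for the necessity, the quasiconvexity result of \cite{KMS}. A second route is
sketched by Garc\'ia-Bravo and Rajala in the introduction of \cite{GR}. It
combines their characterization of planar $W^{1,1}$-extension domains among
$BV$-extension domains, which rests on the structure theory of sets of finite
perimeter, with \cite{KMS} and a lemma of \cite{KRZ} on cut-points. None of
these results is used here. We rely only on the textbook facts listed in
Section~\ref{sec:preliminaries}.

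The idea of the proof is as follows. Dualizing \eqref{eq:hom} produces bounded
divergence-free vector fields, and in the plane these are the rotated gradients
of Lipschitz functions. The extension problem thereby becomes a question about a
Lipschitz function $f$ on $\rr^2$: does the bound $|\nabla f|\le1$ off
$\overline\Omega$ control the Lipschitz constant of $f|_{\Omega^c}$? If the curve
condition holds, it does, as one sees by integrating along the curves
(Section~\ref{sec:sufficiency}). Conversely, the curves are found by taking for
$f$ a distance function which penalizes travel in $\overline\Omega$
(Section~\ref{sec:necessity}). Simple connectivity is used only to choose a
branch of the argument. Corollary~\ref{cor:linear} is proved in
Section~\ref{sec:linear}.

The individual tools are known from other settings. Duality is a standard way of
solving the divergence equation, see e.g.\ \cite{BB}, and a duality of
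capacities was related to planar extension domains in \cite{Z}. The link between
Lipschitz functions and curves that have zero length in a given null set comes
from the theory of the $\infty$-Poincar\'e inequality \cite{DJS,GIZ}.
Lemma~\ref{lem:gaps} adapts the gap-filling argument, going back to Semmes, by
which Poincar\'e inequalities yield quasiconvexity; see \cite{Ch,EG}. The
averaging of curves in Lemma~\ref{lem:smear} is in the spirit of Bogovski\u{\i}'s
formula as used in \cite{ADM}.

\section{Preliminaries}\label{sec:preliminaries}

We write $a\lesssim b$ if $a\le cb$ with an absolute constant $c$. The Lebesgue
measure of a set $A$ is $|A|$, the average of $u$ over $A$ is $u_A$, and
$\wz\Omega=\rr^2\setminus\overline\Omega$. We set $(a,b)^\perp=(-b,a)$ and
$\nabla^\perp f=(\nabla f)^\perp$. All norms of vector fields are formed with the
Euclidean length. For a domain $G$, let
\[
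 X(G)=\{\nabla u : u\in W^{1,1}_{\loc}(G),\ \nabla u\in L^1(G,\rr^2)\}.
\]
By the Poincar\'e inequality on disks and the connectedness of $G$, this is a
closed subspace of $L^1(G,\rr^2)$. We use the following standard facts.

\begin{itemize}
\item (Hahn--Banach) A functional of norm $a$ on a subspace of $L^1(G,\rr^2)$ is
given by integration against a vector field $W$ with $\|W\|_{L^\infty(G)}=a$.

\item (Open mapping criterion, \cite[Theorem 4.13]{R}) Let $R\colon X\to Y$ be a
bounded linear map between Banach spaces, and suppose that
$\|\Lambda\|\le A\|\Lambda\circ R\|$ for all $\Lambda\in Y^*$. Then for all $M>A$
and $y\in Y$ there is $x\in X$ with $Rx=y$ and $\|x\|\le M\|y\|$.

\item (Poincar\'e lemma) If $V\in L^1_{\loc}(\rr^2,\rr^2)$ and
$\int V\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\rr^2)$, then
$V=\nabla^\perp f$ for some $f\in W^{1,1}_{\loc}(\rr^2)$. If $V$ is bounded, then
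$f$ can be taken to be Lipschitz.

\item (McShane) An $L$-Lipschitz function $f$ on a set $F\subset\rr^2$ has the
$L$-Lipschitz extension $z\mapsto\inf_{x\in F}(f(x)+L|z-x|)$ to $\rr^2$.

\item The gradient of a Lipschitz function vanishes almost everywhere on each of
its level sets. For a rectifiable curve $\gamma$ and a Borel set $A$, we have
$\ch^1(\gamma\cap A)=0$ if and only if $\int_\gamma\chi_A\,ds=0$.

\item (Rellich, Sobolev--Poincar\'e) For a disk $B$, the embedding
$W^{1,1}(B)\subset L^1(B)$ is compact, and
$\|v-v_B\|_{L^2(B)}\lesssim\|\nabla v\|_{L^1(B)}$ for all $v\in W^{1,1}(B)$.
\end{itemize}

\subsection{The two norms}

The following facts about general extension domains are well known, see
\cite{HK} and \cite{HKT}. A proof with the stated constant is included in
Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:norms}
Let $\Omega\subset\rr^2$ be a bounded domain.
\begin{enumerate}
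\item If $\Omega$ is a $W^{1,1}$-extension domain, then $M(\Omega)<\infty$.
\item If $M(\Omega)<\infty$, then $|\partial\Omega|=0$.
\item If $T$ assigns to each $u\in W^{1,1}(\Omega)$ an extension $v=Tu$
satisfying \eqref{eq:hom}, then there is an extension operator of norm
$\lesssim M^2\max\{1,1/\diam\Omega\}$. It is linear if $T$ is.
\end{enumerate}
\end{lem}

\subsection{Vector fields orthogonal to gradients}

\begin{lem}\label{lem:parts}
Let $G$ be a bounded domain, and let $h\colon\rr^2\to\rr$ be Lipschitz with $h=0$
on $G^c$. Then $\int_G\nabla^\perp h\cdot\nabla u=0$ for every $\nabla u\in X(G)$.
\end{lem}

\begin{proof}
For $h\in C_c^\infty(G)$ this holds because
$\operatorname{div}\nabla^\perp h=0$. By mollification and dominated convergence,
it holds for Lipschitz $h$ with compact support in $G$. In general, apply this
case to $\operatorname{sgn}(h)(|h|-\ez)_+$. The gradient of this function is
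$\chi_{\{|h|>\ez\}}\nabla h$, which tends to $\nabla h$ boundedly and almost
everywhere as $\ez\to0$.
\end{proof}

In a simply connected domain there are no other such fields.

\begin{lem}\label{lem:converse}
Let $\Omega$ be a bounded simply connected domain, and suppose that
$V\in L^\infty(\Omega,\rr^2)$ satisfies $\int_\Omega V\cdot\nabla u=0$ for all
$u\in W^{1,1}(\Omega)$. Then $\chi_\Omega V=\nabla^\perp h$ for a Lipschitz
function $h\colon\rr^2\to\rr$ with $h=0$ on $\Omega^c$.
\end{lem}

\begin{proof}
By the Poincar\'e lemma, $\chi_\Omega V=\nabla^\perp h$ with $h$ Lipschitz.
Outside a large disk $h$ is constant, and we normalize this constant to be zero.
Fix $x\in\Omega^c$. Since $\Omega$ is simply connected, $\arg(z-x)$ has a smooth
branch $\theta$ in $\Omega$. Its gradient $(z-x)^\perp/|z-x|^2$ is integrable over
$\Omega$. Testing with $u=\max\{-k,\min\{\theta,k\}\}$, letting $k\to\infty$, and
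using polar coordinates centered at $x$, we get
\[
 0=\int_\Omega V\cdot\nabla\theta
  =\int_{\rr^2}\nabla h(z)\cdot\frac{z-x}{|z-x|^2}\,dz=-2\pi h(x).\qedhere
\]
\end{proof}

\section{Sufficiency of the curve condition}\label{sec:sufficiency}

\begin{thm}\label{thm:suff}
If a bounded domain $\Omega$ satisfies the curve condition \eqref{eq:curve}, then
$M(\Omega)\le1+C$.
\end{thm}

\begin{proof}
Let $R\colon X(\rr^2)\to X(\Omega)$ be the restriction map. Fix
$\Lambda\in X(\Omega)^*$ and set $a=\|\Lambda\circ R\|$. We claim that
\begin{equation}\label{eq:dual}
 \|\Lambda\|\le(1+C)a.
\end{equation}

By the Hahn--Banach theorem, $\Lambda$ is represented by a bounded field $V$ on
$\Omega$, and $\Lambda\circ R$ by a field $W$ on $\rr^2$ with $|W|\le a$. Then
$\int(\chi_\Omega V-W)\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\rr^2)$.
Hence there is a Lipschitz function $f$ on $\rr^2$ with
\[
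 \chi_\Omega V-W=\nabla^\perp f.
\]
In the open set $\wz\Omega$ we have $|\nabla f|=|W|\le a$ almost everywhere, so
$f$ is locally $a$-Lipschitz there.

Let $x,y\in\Omega^c$, and parametrize a curve $\gamma$ as in \eqref{eq:curve} by
arc length. The function $f\circ\gamma$ is Lipschitz, and
$\gamma(t)\in\wz\Omega$ for almost every $t$. Thus $|(f\circ\gamma)'|\le a$ almost
everywhere, and
\[
 |f(x)-f(y)|\le a\,\ell(\gamma)\le Ca|x-y|.
\]
Let $g$ be a $Ca$-Lipschitz extension of $f|_{\Omega^c}$ to $\rr^2$. By
Lemma~\ref{lem:parts} with $h=f-g$, every $\nabla u\in X(\Omega)$ satisfies
\[
 \Lambda(\nabla u)=\int_\Omega(W+\nabla^\perp f)\cdot\nabla u
 =\int_\Omega(W+\nabla^\perp g)\cdot\nabla u
 \le(1+C)a\,\|\nabla u\|_{L^1(\Omega)}.
\]
This proves \eqref{eq:dual}.

Now let $u\in W^{1,1}(\Omega)$ and $M>1+C$. The open mapping criterion gives
$v\in W^{1,1}_{\loc}(\rr^2)$ satisfying \eqref{eq:hom} with $\nabla v=\nabla u$ in
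$\Omega$. As $\Omega$ is connected, after adding a constant to $v$ we have $v=u$
in $\Omega$.
\end{proof}

\section{Necessity of the curve condition}\label{sec:necessity}

\begin{thm}\label{thm:nec}
If $\Omega$ is a bounded simply connected domain with $M(\Omega)<\infty$, then
$K(\Omega)\le M(\Omega)-1$.
\end{thm}

Fix such a domain and set $N=\max\{1,M(\Omega)-1\}$. We first run the argument of
Section~\ref{sec:sufficiency} backwards.

\begin{lem}\label{lem:lip}
Let $f\colon\rr^2\to\rr$ be a compactly supported Lipschitz function with
$|\nabla f|\le1$ almost everywhere in $\wz\Omega$. Then $f|_{\Omega^c}$ is
$N$-Lipschitz.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:norms}(2), $|\nabla f|\le1$ almost everywhere in $\Omega^c$. Let
$u\in W^{1,1}(\Omega)$ and $M>M(\Omega)$, and let $v$ be an extension satisfying
\eqref{eq:hom}. Lemma~\ref{lem:parts}, applied in a large disk, gives
$\int_{\rr^2}\nabla^\perp f\cdot\nabla v=0$. Therefore
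\[
 \Big|\int_\Omega\nabla^\perp f\cdot\nabla u\Big|
 =\Big|\int_{\Omega^c}\nabla^\perp f\cdot\nabla v\Big|
 \le\|\nabla v\|_{L^1(\Omega^c)}\le(M-1)\|\nabla u\|_{L^1(\Omega)}.
\]
Let $M$ decrease to $M(\Omega)$. By the Hahn--Banach theorem there is a field $W$
on $\Omega$ with $|W|\le N$ and $\int_\Omega(\nabla^\perp f-W)\cdot\nabla u=0$ for
all $u\in W^{1,1}(\Omega)$. By Lemma~\ref{lem:converse},
$\chi_\Omega(\nabla^\perp f-W)=\nabla^\perp h$, where $h$ is Lipschitz and
vanishes on $\Omega^c$. Almost everywhere, $|\nabla(f-h)|$ equals $|W|$ in
$\Omega$ and $|\nabla f|$ in $\Omega^c$. So $f-h$ is $N$-Lipschitz on $\rr^2$, and
it agrees with $f$ on $\Omega^c$.
\end{proof}

This lemma will provide curves with little length in $\overline\Omega$. The next
one removes that length altogether.

\begin{lem}\label{lem:gaps}
Let $C\ge 1$ and $0<\ez<1$. Suppose that any $x,y\in\Omega^c$ are joined by a curve
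$\sigma\subset\rr^2$ with
\begin{equation}\label{eq:almost}
 \ell(\sigma)\le C|x-y|\qquad\text{and}\qquad
 \int_\sigma\chi_{\overline\Omega}\,ds\le\frac\ez2|x-y|.
\end{equation}
Then $K(\Omega)\le C/(1-\ez)$.
\end{lem}

\begin{proof}
Fix distinct $x,y\in\Omega^c$ and set $a_n=\ez^n|x-y|$. We construct Lipschitz
curves $\gamma_n\colon[0,1]\to\rr^2$ from $x$ to $y$ and relatively open sets
$[0,1]=I_0\supset I_1\supset\cdots$, each with finitely many components, such that
\begin{equation}\label{eq:induction}
 \gamma_n^{-1}(\overline\Omega)\subset I_n\qquad\text{and}\qquad
 \int_{I_n}|\gamma_n'|\le a_n.
\end{equation}
Let $\gamma_0$ be the line segment, and suppose that $\gamma_n$ and $I_n$ are
given. An endpoint of a component of $I_n$ is $0$ or $1$ or lies outside $I_n$,
so $\gamma_n$ maps it into $\Omega^c$. On each component, replace $\gamma_n$ by a
curve as in \eqref{eq:almost} with the same endpoints, parametrized with constant
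speed. The resulting curve $\gamma_{n+1}$ agrees with $\gamma_n$ off $I_n$. Hence
the compact set $Z=\gamma_{n+1}^{-1}(\overline\Omega)$ lies in $I_n$, and
\[
 \int_{I_n}|\gamma_{n+1}'|\le Ca_n,\qquad
 \int_Z|\gamma_{n+1}'|\le\frac{a_{n+1}}2.
\]
We may thus take for $I_{n+1}$ the open $\delta$-neighborhood of $Z$ in $[0,1]$,
with $\delta>0$ small.

Since $\|\gamma_{n+1}'-\gamma_n'\|_{L^1}\le(C+1)a_n$, the curves $\gamma_n$
converge uniformly and in $W^{1,1}$ to an absolutely continuous curve $\gamma$
from $x$ to $y$. From $\ell(\gamma_1)\le Ca_0$ and
$\ell(\gamma_{n+1})\le\ell(\gamma_n)+Ca_n$ we get
$\ell(\gamma)\le C|x-y|/(1-\ez)$. Moreover $\gamma=\gamma_n$ off $I_n$, so
\eqref{eq:induction} gives
\[
 \int_\gamma\chi_{\overline\Omega}\,ds\le\int_{I_n}|\gamma'|
 \le a_n+\|\gamma'-\gamma_n'\|_{L^1}\longrightarrow0.
\]
In particular $\ch^1(\gamma\cap\partial\Omega)=0$. Also $\gamma\subset\Omega^c$,
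because a curve that enters the open set $\Omega$ from $\Omega^c$ has positive
length in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Fix $C>N$, $0<\ez<1$ and distinct points $x,y\in\Omega^c$. Define
\[
 D(z)=\inf_\sigma\int_\sigma\Big(1+\frac{2C}{\ez}\chi_{\overline\Omega}\Big)\,ds,
\]
where $\sigma$ runs over all rectifiable curves in $\rr^2$ from $x$ to $z$. Then
$D$ is Lipschitz on $\rr^2$, locally $1$-Lipschitz in $\wz\Omega$, and
$D(z)\ge|z-x|$. So Lemma~\ref{lem:lip} applies to $f=(D(y)-D)_+$ and gives
\[
 D(y)=f(x)-f(y)\le N|x-y|<C|x-y|.
\]
Hence there is a curve satisfying \eqref{eq:almost}; for $x=y$ the constant curve
will do. Applying Lemma~\ref{lem:gaps} and letting $C\to N$ and $\ez\to0$, we
obtain $K(\Omega)\le N=\max\{1,M(\Omega)-1\}$.

It remains to note that $K(\Omega)>1$. Indeed, take a disk $B(z,r)\subset\Omega$
and points $x,y\in\Omega^c$ with midpoint $z$. A curve joining them in $\Omega^c$
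meets their perpendicular bisector outside $B(z,r)$, and so its length is at
least $(|x-y|^2+4r^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:suff} and~\ref{thm:nec} give \eqref{eq:sharp}, the two sides
being finite or infinite together. The remaining claims follow from parts (1)
and (3) of Lemma~\ref{lem:norms}, the latter with $M=3C$.
\end{proof}

\section{A linear extension operator}\label{sec:linear}

If McShane's extension is replaced by Whitney's, the argument of
Section~\ref{sec:sufficiency} becomes an explicit formula. We first spread each
curve out into an integrable vector field.

\begin{lem}\label{lem:smear}
Suppose that $\Omega$ satisfies \eqref{eq:curve}, and let $x,y\in\partial\Omega$.
Then there is $Y\in L^1(\rr^2,\rr^2)$, vanishing in $\Omega$, such that
$\|Y\|_{L^1}\le2C|x-y|$ and $\int\nabla\psi\cdot Y=\psi(x)-\psi(y)$ for all
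$\psi\in C_c^\infty(\rr^2)$.
\end{lem}

\begin{proof}
Let $\gamma\colon[0,L]\to\Omega^c$ be a curve from $y$ to $x$ as in
\eqref{eq:curve}, parametrized by arc length. The function
$\delta(t)=\dist(\gamma(t),\Omega)$ is $1$-Lipschitz, vanishes at $0$ and $L$, and
is positive almost everywhere. For each $w\in B(0,1)$,
\[
 \psi(x)-\psi(y)=\int_0^L\nabla\psi\big(\gamma(t)+\delta(t)w\big)
 \cdot\big(\gamma'(t)+\delta'(t)w\big)\,dt.
\]
Averaging over $w$ and substituting $z=\gamma(t)+\delta(t)w$, we obtain the
required identity with
\[
 Y(z)=\int_0^L\frac{\chi_{B(\gamma(t),\delta(t))}(z)}{\pi\delta(t)^2}
 \Big(\gamma'(t)+\delta'(t)\frac{z-\gamma(t)}{\delta(t)}\Big)\,dt.
\]
The disks $B(\gamma(t),\delta(t))$ miss $\Omega$, and $\|Y\|_{L^1}\le2L$ by
Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Take a Whitney partition of unity of $\Omega$, see \cite[Chapter VI]{S}. This is
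a locally finite family of nonnegative functions
$\varphi_i\in C_c^\infty(\Omega)$ with $\sum_i\varphi_i=1$ in $\Omega$ and with
supports of absolutely bounded overlap, together with points
$x_i\in\partial\Omega$, such that
\[
 |z-x_i|\lesssim\dist(z,\Omega^c)\quad\text{and}\quad
 |\nabla\varphi_i(z)|\lesssim\dist(z,\Omega^c)^{-1}
 \qquad\text{for } z\in\operatorname{supp}\varphi_i.
\]
In particular,
\begin{equation}\label{eq:whitney}
 \sum_{i,j}|x_i-x_j|\,\varphi_j|\nabla\varphi_i|\lesssim1\qquad\text{in }\Omega.
\end{equation}
Let $Y_{ij}$ be the field of Lemma~\ref{lem:smear} for $x=x_i$ and $y=x_j$. For
$u\in W^{1,1}(\Omega)$ define
\[
 V_u=\chi_\Omega\nabla^\perp u
 -\sum_{i,j}\Big(\int_\Omega\varphi_j\nabla\varphi_i\cdot\nabla^\perp u\Big)Y_{ij}.
\]
By \eqref{eq:whitney} the series converges absolutely in $L^1$, and
$\|V_u\|_{L^1}\lesssim C\|\nabla u\|_{L^1(\Omega)}$.

Given $\psi\in C_c^\infty(\rr^2)$, let $h=\psi-\sum_i\psi(x_i)\varphi_i$ in
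$\Omega$ and $h=0$ on $\Omega^c$. Since $\sum_j\varphi_j=1$ and
$\sum_i\nabla\varphi_i=0$,
\[
 \nabla h=\nabla\psi-\sum_{i,j}\big(\psi(x_i)-\psi(x_j)\big)\varphi_j\nabla\varphi_i
 \qquad\text{in }\Omega.
\]
This is bounded by \eqref{eq:whitney}, and
$|h|\lesssim\|\nabla\psi\|_{L^\infty}\dist(\cdot,\Omega^c)$. So $h$ is Lipschitz on
$\rr^2$, and Lemmas~\ref{lem:smear} and~\ref{lem:parts} give
\[
 \int_{\rr^2}\nabla\psi\cdot V_u=\int_\Omega\nabla h\cdot\nabla^\perp u
 =-\int_\Omega\nabla^\perp h\cdot\nabla u=0.
\]
By the Poincar\'e lemma, $V_u=\nabla^\perp v$ for some
$v\in W^{1,1}_{\loc}(\rr^2)$. As $\nabla v=\nabla u$ in $\Omega$, exactly one
choice of the additive constant makes $v$ an extension of $u$. The map
$u\mapsto v$ is linear and satisfies \eqref{eq:hom} with $M\lesssim C$. Now apply
Lemma~\ref{lem:norms}(3).
\end{proof}

\appendix

\section{Auxiliary facts on extension domains}\label{sec:appendix}

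\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Let $d=\diam\Omega$, and let $B$ be a disk containing $\Omega$.

(1) Let $E$ be an extension operator. By Rellich's theorem in $B$, the embedding
$W^{1,1}(\Omega)\subset L^1(\Omega)$ is compact. It follows that
$\|u-u_\Omega\|_{L^1(\Omega)}\le P\|\nabla u\|_{L^1(\Omega)}$ for some
$P=P(\Omega)$. Otherwise there would be functions of mean zero and unit
$L^1$-norm whose gradients tend to zero in $L^1$, and a subsequence would
converge to a nonzero constant of mean zero. Hence $v=u_\Omega+E(u-u_\Omega)$
satisfies \eqref{eq:hom} with $M=(1+P)\|E\|$.

(2) Let $M$ be admissible in \eqref{eq:hom}, and fix $x\in\overline\Omega$. The
function $m(r)=|\Omega\cap B(x,r)|$ is Lipschitz and nondecreasing, and
$0<m(r)<|\Omega|$ for $0<r<d/2$. Let $v$ be an extension of
$u=(1-\dist(\cdot,B(x,r))/\ez)_+$ from $\Omega$ as in \eqref{eq:hom}. The number
$v_B$ is at distance at least $1/2$ from $0$ or from $1$, so the
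Sobolev--Poincar\'e inequality gives
\[
 \tfrac12\min\{m(r),|\Omega|-m(r+\ez)\}^{1/2}\le\|v-v_B\|_{L^2(B)}
 \lesssim M\,\frac{m(r+\ez)-m(r)}{\ez}.
\]
Letting $\ez\to0$, we get $1/M\lesssim\big(m^{-1/2}+(|\Omega|-m)^{-1/2}\big)m'$
almost everywhere in $(0,d/2)$. By integration,
\begin{equation}\label{eq:density}
 \frac rM\lesssim\int_0^{m(r)}\big(s^{-1/2}+(|\Omega|-s)^{-1/2}\big)\,ds
 \le4\,|\Omega\cap B(x,r)|^{1/2}\qquad\text{for }0<r<\frac d2.
\end{equation}
Thus $\partial\Omega$ has no points of density, and $|\partial\Omega|=0$.

(3) Let $r=\min\{1,d\}/5$. Take a smooth partition of unity $\{\psi_i\}$ with
$|\nabla\psi_i|\lesssim1/r$, subordinate to the disks $B_i$ of radius $r$ centered
at the points of $r\mathbb Z^2$. Keep only the finitely many $i$ for which $B_i$
meets $\Omega$, and set $v_i=T(\psi_iu)$. Since $\Omega$ is connected and $d>4r$,
there is a point $y_i\in\Omega\cap\partial(2B_i)$. The function $v_i$ vanishes on
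$\Omega\cap B(y_i,r)\subset3B_i$. Hence \eqref{eq:density} and the
Sobolev--Poincar\'e inequality in $3B_i$ give
$|(v_i)_{3B_i}|\lesssim Mr^{-1}\|\nabla v_i\|_{L^1(\rr^2)}$, and then
\[
 \|v_i\|_{L^1(3B_i)}\lesssim Mr\|\nabla v_i\|_{L^1(\rr^2)}.
\]
Set $\eta_i=(1-\dist(\cdot,B_i)/r)_+$ and $Eu=\sum_i\eta_iv_i$. Then
$Eu=\sum_i\psi_iu=u$ in $\Omega$, the map $E$ is linear if $T$ is, and
\[
 \|Eu\|_{W^{1,1}(\rr^2)}\lesssim M\sum_i\|\nabla v_i\|_{L^1(\rr^2)}
 \le M^2\sum_i\|\nabla(\psi_iu)\|_{L^1(\Omega)}
 \lesssim\frac{M^2}{r}\|u\|_{W^{1,1}(\Omega)}.\qedhere
\]
\end{proof}

\end{document}
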